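# Tidal Tunneling and the Gravitational Ionization Cross Section of Primordial Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primordial black hole (PBH) in the asteroid-mass range can ionize hydrogen with its tidal field. The existing estimate, due to Klipfel and Kaiser, balances forces along a straight trajectory. It gives a cross section that vanishes above $2.43\times10^{22}$ g and a rate that never competes with Hawking photoionization. We treat the atom quantum mechanically along a Schwarzschild geodesic. The tunneling exponent is the binding energy $I$ times the imaginary proper time between two conjugate points of the complexified orbit. We prove that, over all marginally bound orbits that escape capture, the infimum of this time is $8\sqrt2\,\chi\,GM$, where $\tan\chi=3\chi/2$. For $2\times10^{22}\,{\rm g}\lesssim M\lesssim10^{23}\,{\rm g}$, the leading semiclassical cross section is $1.86\,e^{-I/T_*}$ times the capture cross section, where $T_*$ is $2.30$ times the Hawking temperature. There is thus no cutoff mass. Gravitational ionization overtakes Hawking photoionization above about $2.7\times10^{22}$ g at recombination and $3.9\times10^{22}$ g in the present interstellar medium. Each event typically ejects one fragment with about 1.5 keV, independent of $M$. For lighter PBHs we obtain the scaling $\sigma\propto M^{4/3}/v^2$, without its coefficient.

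## I. INTRODUCTION

Primordial black holes (PBHs) [1] with masses $10^{17}\,{\rm g}\lesssim M\lesssim10^{23}\,{\rm g}$ remain a viable form of dark matter [2]. Their horizons are microscopic, so the curvature near them is strong enough to affect atoms.

Klipfel and Kaiser [3] proposed that such a PBH could ionize the neutral gas it passes through. They compared the tidal and Coulomb forces on an atom moving in a straight line. The resulting cross section is independent of velocity across the asteroid-mass range and vanishes above $M_{\rm max}=2.43\times10^{22}$ g. They found that Hawking photons ionize the gas faster throughout this range.

Other work on atoms near black holes has treated the curvature as a perturbation. Parker and Pimentel computed level shifts [4], which Christopher, Hari and Shankaranarayanan recently applied to PBHs [5]. Exirifard and Karimi computed transitions between bound levels [6].

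Two nonperturbative results are closer to our method. Volovik showed that an atom in de Sitter space ionizes by tunneling, at an effective temperature twice that of the horizon [7]. Hollowood and Shore related below-threshold decays in plane-wave spacetimes to the Van Vleck determinant [8]. We combine these ideas with the imaginary-time method of strong-field physics [9]. We know of no earlier quantum calculation of the ionization cross section of a black hole.

Our main result, for hydrogen incident with speed $v\ll1$, is

$$
\sigma\simeq1.86\,\frac{16\pi(GM)^2}{v^2}\,e^{-I/T_*},\qquad T_*=\frac{\pi}{\sqrt2\,\chi}\,T_H=2.296\,T_H. \tag{1}
$$

Here $I=13.6$ eV, $T_H=1/(8\pi GM)$, and $\chi=0.9674$ is the first positive root of $\tan\chi=3\chi/2$. Equation (1) is the leading term of a semiclassical expansion, valid for $1\ll I/T_*\ll1/\alpha$. The geometric inequality that selects its exponent is proved exactly.

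Section II expresses the ionization rate in terms of geodesic deviation. Section III derives Eq. (1) and the energies of the fragments. Section IV makes the comparison with Hawking emission, and Section V treats lighter PBHs. Section VI discusses the limits of the calculation.

We set $c=\hbar=k_B=1$ and write $r_g=GM$. It is convenient to define

$$
\kappa=Ir_g=\frac{M}{1.954\times10^{22}\,{\rm g}},\qquad r_t=(r_g/I^2)^{1/3}.
$$

## II. GRAVITATIONAL IONIZATION

As in Ref. [3], the PBH has neither charge nor spin, and atoms meet it one at a time.

### A. Focusing and Capture

An atom with impact parameter $b$ has specific angular momentum $L=bv$ and specific energy $1+O(v^2)$. Its center of mass therefore follows the marginally bound geodesic

$$
\dot r^2=\frac{2r_g}{r}-\frac{L^2}{r^2}+\frac{2r_gL^2}{r^3}, \tag{2}
$$

where a dot denotes a derivative with respect to proper time $\tau$. Orbits with $L<4r_g$ are captured, so $\sigma_{\rm cap}=16\pi r_g^2/v^2$.

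We count only atoms that are not on capture orbits, as is done for the tidal disruption of stars [10]. If $P(L)$ is the ionization probability, then

$$
\sigma=\frac{2\pi}{v^2}\int_{4r_g}^\infty P(L)\,L\,dL. \tag{3}
$$

Reference [3] instead uses the annulus $2r_g<b<b_{\rm th}$, and its force balance gives $b_{\rm th}=2.32\,r_t$. This annulus lies inside the capture disk $b<4r_g/v$ whenever $\kappa>(0.58\,v)^{3/2}$. That means $M>2\times10^{17}$ g at $v=246$ km/s, and $M>9\times10^{15}$ g at $v=30$ km/s. Over nearly the whole asteroid-mass range, every atom in the annulus falls into the PBH.

### B. The Atom in the Tidal Field

In a parallel-transported frame, a particle of mass $m$ at position $x^i$ has tidal energy $\tfrac12m\,\mathcal E_{ij}x^ix^j$ [4]. This is quadratic in position, so the center of mass separates. The electron–proton separation $\mathbf x$ is governed by

$$
H=H_0-\frac{\alpha}{|\mathbf x|},\qquad H_0=\frac{\mathbf p^2}{2\mu}+\frac\mu2\,\mathcal E_{ij}(\tau)\,x^ix^j. \tag{4}
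$$

The tidal force acts through the reduced mass $\mu\simeq m_e$. The force balance of Ref. [3] uses $m_p$ in its place.

The tidal tensor along the orbit (2) is known exactly [11]. Its eigenvalues are

$$
\mathcal E_x=-\frac{r_g}{r^3}\Big(2+\frac{3L^2}{r^2}\Big),\qquad \mathcal E_y=\frac{r_g}{r^3},\qquad \mathcal E_z=\frac{r_g}{r^3}\Big(1+\frac{3L^2}{r^2}\Big). \tag{5}
$$

The $z$ axis is normal to the orbit. The $x$ and $y$ axes turn relative to the parallel frame at the rate

$$
\dot\Psi=\frac{L}{r^2+L^2}. \tag{6}
$$

Define $k=\sqrt{2\mu I}$ and $v_0=k/\mu$. With lengths in units of $1/k$ and times in units of $1/I$, Eq. (4) depends only on $\kappa$ and $L/r_g$. Hence $\sigma/\sigma_{\rm cap}$ is a function of $\kappa$ alone.

### C. Tunneling Rate from Conjugate Points

The tail of an $s$-wave bound state has the form

$$
\psi\simeq C\sqrt{\frac{k}{2\pi}}\,(k|\mathbf x|)^\eta\,\frac{e^{-k|\mathbf x|}}{|\mathbf x|}. \tag{7}
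$$

For hydrogen, $C^2=2$, $\eta=1$ and $v_0=\alpha$. Following Ref. [9], we first solve the short-range problem $\eta=0$ and then restore the Coulomb tail.

When the tidal frequencies are small compared with $I$, the core of the atom is undisturbed. It acts as a point source,

$$
(i\partial_\tau-H_0)\psi=-S\,\delta^3(\mathbf x)\,e^{iI\tau},\qquad S^2=\frac{2\pi kC^2}{\mu^2},
$$

whose strength is fixed by Eq. (7). The norm of the emitted wave is

$$
P=S^2\int d\tau\,d\tau'\,e^{-iI(\tau-\tau')}K(\tau,\tau'),\qquad K=\Big(\frac{\mu}{2\pi i}\Big)^{3/2}(\det B)^{-1/2}. \tag{8}
$$

Here $K$ is the propagator of $H_0$ from the origin back to the origin, and its Van Vleck form is exact because $H_0$ is quadratic. The matrix $B(\tau,\tau')$ solves the Jacobi equation $\ddot B=-\mathcal EB$, with $B=0$ and $\dot B=1$ at $\tau=\tau'$.

Put $T=(\tau+\tau')/2$ and $u=\tau-\tau'$, with the $u$ contour passing below the real axis. In flat space $K$ has no singularity in the lower half-plane, and $P=0$. With curvature, $K$ is singular when $\tau$ and $\tau'$ are conjugate points, meaning that a nonzero Jacobi field vanishes at both. Define

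$$
\Delta(T,t)=\det\big[\,iB(T-it/2,\;T+it/2)\big],
$$

which tends to $t^3$ at small $t$. Let $\beta(T)$ be its first positive zero, with $\beta=\infty$ if there is none.

These zeros control Eq. (8). The quantity $(\mu/2\pi)^{3/2}\Delta^{-1/2}$ is the squared norm of the Gaussian state emitted at the complex time $T+it/2$, and $K$ is the overlap of two such states. By the Cauchy–Schwarz inequality, $K$ stays finite while both states are normalizable. The emission time can therefore be raised to the height $\beta(T)/2$, which produces a factor $e^{-I\beta(T)}$ in the probability.

Near a simple zero, $\Delta\simeq\Delta_1(\beta-iu)$. We use

$$
(\beta-iu)^{-1/2}=\pi^{-1/2}\int_0^\infty dE\,E^{-1/2}e^{-E(\beta-iu)}.
$$

The $u$ integral sets $E=I$, leaving $P=\int w\,dT$ with $w=2C^2\Delta_1^{-1/2}e^{-I\beta}$.

By the Hamilton–Jacobi relation, $E$ is the value of $-\mu\dot{\mathbf x}^2/2$ at the ends of the path. The dominant paths are thus the two multiples of the Jacobi field that vanish at $T\pm i\beta/2$ and have $\dot{\mathbf x}^2=-v_0^2$ there.

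The Coulomb tail is included by integrating the potential along these paths and matching to Eq. (7) [9]. With $\tau=T+is$ and $\varrho=\sqrt{\mathbf x\cdot\mathbf x}$, the rate becomes

$$
w(T)=\frac{2C^2Q}{\sqrt{\Delta_1}}\,e^{-I\beta(T)},\qquad Q=\lim_{\varrho_1\to0}(k\varrho_1)^{2\eta}\exp\Big(\eta v_0\int_{\varrho>\varrho_1}\frac{ds}{\varrho}\Big). \tag{9}
$$

The time $\beta$ depends only on the geometry of the orbit.

Two checks are immediate.

- For de Sitter space with Hubble rate $h$, we have $\Delta=(\sin ht/h)^3$. Hence $\beta=\pi/h$, which is Volovik's exponent [7].
- For $\mathcal E={\rm diag}(-h^2,0,0)$ and $\eta=0$, we have $\Delta_1=\beta^2$, so $w=2C^2e^{-I\beta}/\beta$. This equals the WKB flux $(C^2kv_0/2\pi)\,e^{-I\beta}$ per unit solid angle, times two escape cones of solid angle $\pi/(I\beta)$.

## III. THE CROSS SECTION FOR HEAVY PBHs

As $L\to4r_g$, the atom spends a long time near the unstable circular orbit at $r=4r_g$. We compute the rate on that orbit, show that it has the smallest exponent, and then integrate over the orbits near it.

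### A. The Marginally Bound Circular Orbit

At $r=L=4r_g$, Eqs. (5) and (6) give $\dot\Psi=\Omega\equiv1/(8r_g)$ and $(\mathcal E_x,\mathcal E_y,\mathcal E_z)=(-5,1,4)\,\Omega^2$. In the rotating axes the Jacobi equation is

$$
\ddot x-2\Omega\dot y=6\Omega^2x,\qquad \ddot y+2\Omega\dot x=0,\qquad \ddot z=-4\Omega^2z. \tag{10}
$$

Let $\lambda=\sqrt2\,\Omega$. The planar solutions that start at the origin with unit velocity are

$$
\Big(\frac{\sinh\lambda u}{\lambda},\ \frac{1-\cosh\lambda u}{\Omega}\Big),\qquad \Big(\frac{\cosh\lambda u-1}{\Omega},\ 3u-\frac{2\sinh\lambda u}{\lambda}\Big).
$$

The vertical solution is $\sin(2\Omega u)/2\Omega$. Setting $u=-it$ and $\vartheta=\lambda t/2$, we find

$$
\Delta=\Omega^{-3}\sinh(2\sqrt2\,\vartheta)\,\sin\vartheta\,(3\vartheta\cos\vartheta-2\sin\vartheta). \tag{11}
$$

All roots of $\tan\vartheta=3\vartheta/2$ are real, since their squares are eigenvalues of a positive Sturm–Liouville problem. Every zero of $\Delta$ off the real $u$ axis therefore lies on the imaginary axis. The nearest is at $\vartheta=\chi$.

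Write $c_\chi=\cos\chi=0.5674$, $s_\chi=\sin\chi=0.8234$ and $D=2-3c_\chi^2=1.034$. Then

$$
\beta_*=\frac{2\chi}{\lambda}=8\sqrt2\,\chi\,r_g=10.945\,r_g,\qquad \Delta_1=\frac{D\tan\chi\,\sinh(2\sqrt2\chi)}{\sqrt2\,\Omega^2}=\frac{8.151}{\Omega^2}. \tag{12}
$$

We define $T_*=1/\beta_*$ and $X=I\beta_*=10.945\,\kappa$.

The Jacobi field that vanishes at $\tau=\pm i\beta_*/2$ is

$$
x=\frac A\Omega(\cosh\lambda\tau-c_\chi),\qquad y=\frac{A}{\sqrt2\,\Omega}(3c_\chi\lambda\tau-2\sinh\lambda\tau). \tag{13}
$$

At its ends $\dot{\mathbf x}^2=-DA^2$, so $A=\pm v_0/\sqrt D$. On the segment $\tau=is$, put $\theta=\lambda s$ and write $x\pm iy=(A/\Omega)\,\rho\,e^{\pm g}$. Then

$$
\rho^2=(\cos\theta-c_\chi)^2-\tfrac12(2\sin\theta-3c_\chi\theta)^2,\qquad \tanh g=\frac{2\sin\theta-3c_\chi\theta}{\sqrt2\,(\cos\theta-c_\chi)}. \tag{14}
$$

The odd function $g$ is increasing. To see this, note that its derivative has the sign of

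$$
n(\theta)=2+3c_\chi^2-5c_\chi\cos\theta-3c_\chi\theta\sin\theta .
$$

We have $n(\chi)=0$ and $dn/d\theta=c_\chi\cos\theta\,(2\tan\theta-3\theta)\le0$ on $[0,\chi]$, so $n\ge0$ there. As $\theta\to\chi$, $\tanh g\to c_\chi/(\sqrt2s_\chi)<1$. Thus $g$ is real and $\rho>0$ on $(-\chi,\chi)$.

Near the end of the path, $\rho\simeq\sqrt{D/2}\,(\chi-\theta)$. Subtracting this pole in Eq. (9) and using $kv_0=2I$ gives

$$
Q=(2Xe^j)^{2\eta},\qquad j=\int_0^\chi\Big[\frac{\sqrt{D/2}}{\rho}-\frac{2\chi}{\chi^2-\theta^2}\Big]d\theta=-0.424. \tag{15}
$$

The value of $j$ follows from Simpson's rule. At $\theta/\chi=0,\frac14,\frac12,\frac34,1$, the integrand is $-0.405$, $-0.410$, $-0.428$, $-0.460$ and $-0.517$.

The ionization rate of hydrogen on the circular orbit is therefore

$$
w_*=16\,e^{2j}\Delta_1^{-1/2}X^2e^{-X}=2.40\,\Omega\,X^2e^{-X}. \tag{16}
$$

### B. No Escaping Orbit Has a Smaller Exponent

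We now prove that every orbit (2) with $L>4r_g$ satisfies, at every $T$,

$$
\beta(T)>2\sqrt2\,\chi L=\frac{L}{4r_g}\,\beta_*. \tag{17}
$$

In this subsection $r_g=1$, $\tau=T+is$ and $h_L=\sqrt2\,\chi L$. We must show that no nonzero Jacobi field vanishes at both $s=\pm h$ for any $h\le h_L$.

**Step 1: the complex orbit satisfies ${\rm Re}\,r>L$ for $|s|\le h_L$.** With $m=L(L-4)>0$, Eq. (2) gives

$$
\dot r^2=\frac{2(r-L)^2-mr}{r^3},\qquad \ddot r=\frac{(r-L)(3L-r)}{r^4}+\frac m{r^3}. \tag{18}
$$

The first expression is negative at $r=L$, so $d\equiv r(T)-L>0$. At the real time $T$ it also gives $\dot r^2\le2d^2/L^3$ and $m\le2d^2/L$. The latter implies $m/2\le ad$, where $a=\sqrt{(L-4)/2}$.

Set $Z=r-L$ and $\phi=s\sqrt{2/L^3}$. Then $Z(0)=d$, and $Z_\phi(0)$ is imaginary with modulus at most $d$. The range of $\phi$ is $|\phi|\le\chi\sqrt{4/L}<1$.

As long as ${\rm Re}\,r\ge L$, we have $|3L/r-1|\le2$, and hence $|Z_{\phi\phi}|\le|Z|+ad$. The remainder $R=Z-d-\phi Z_\phi(0)$ then obeys $|R_{\phi\phi}|\le|R|+(\sqrt2+a)d$. Grönwall's inequality gives

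$$
\frac{|R|}{d}\le(\sqrt2+a)(\cosh\phi-1)\le\frac{\sqrt2+a}{1+a^2/2}\,(\cosh\chi-1)<0.87. \tag{19}
$$

Here we used $4/L=1/(1+a^2/2)$, the bound $1+1/\sqrt2$ on the fraction, and $\cosh\chi<1.506$. Thus ${\rm Re}\,r>L+0.13\,d$. By continuity the condition ${\rm Re}\,r\ge L$ never fails, and $r$ is analytic along the whole segment.

**Step 2: bounds on the tidal field.** Put $\Omega_L=1/(2L)$, $p=\mathcal E_z/2$ and $q=(\mathcal E_y-\mathcal E_x)/2$. Step 1 gives $|r|>L>4$ and $|r^2+L^2|\ge2L\,{\rm Re}\,r$. Equations (5) and (6) then imply

$$
|p|<2\Omega_L^2,\qquad |q|<3\Omega_L^2,\qquad |\dot\Psi|<\Omega_L. \tag{20}
$$

**Step 3: an energy inequality.** Let $\zeta_\pm=x^1\pm ix^2$ be the planar components of a Jacobi field in the parallel frame. With primes denoting $d/ds$, they satisfy

$$
-\zeta_\pm''=p\,\zeta_\pm+q\,e^{\pm2i\Psi}\zeta_\mp .
$$

Put $\omega(s)={\rm Im}\,\Psi$, so that $\omega(0)=0$ and $|\omega'|<\Omega_L$. For any real function $\nu(s)$, the substitution $\zeta_\pm=e^{\mp\nu}f_\pm$ gives

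$$
-(\partial_s\mp\nu')^2f_\pm=p\,f_\pm+q\,e^{\pm2(i\Psi+\nu)}f_\mp. \tag{21}
$$

Suppose that $f_\pm$ vanish at $s=\pm h$. Multiply by $\bar f_\pm$, integrate, add the two equations and take the real part. Using $2|f_+f_-|\le|f_+|^2+|f_-|^2$, we obtain

$$
\int\sum_\pm|f_\pm'|^2\,ds\le\int V\sum_\pm|f_\pm|^2\,ds,\qquad V=\nu'^2+|p|+|q|\cosh2(\omega-\nu). \tag{22}
$$

**Step 4: comparison with the circular orbit.** Take $\rho$ and $g$ from Eq. (14), with $\theta=\sqrt2\,\Omega_Ls$. By Section III A, $f_\pm=\rho$ solves Eq. (21) for $p=2\Omega_L^2$, $q=3\Omega_L^2$, $\Psi=i\Omega_Ls$ and $\nu=\Omega_Ls-g$. Averaging those two equations gives

$$
-\rho''=U\rho,\qquad U=(\Omega_L-g')^2+2\Omega_L^2+3\Omega_L^2\cosh2g .
$$

Since $\rho>0$ on $(-h_L,h_L)$, every $f$ that vanishes at $\pm h$ satisfies

$$
\int\big(|f'|^2-U|f|^2\big)\,ds=\int\rho^2\,|(f/\rho)'|^2\,ds\ge0. \tag{23}
$$

For the actual orbit we now choose

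$$
\nu(s)=\omega(s)-\int_0^s\frac{\omega'}{\Omega_L}\,g'\,ds .
$$

Because $g'\ge0$, this gives $|\omega-\nu|\le|g|$. It also gives $|\nu'|\le|\Omega_L-g'|$. Together with Eq. (20), these bounds yield $V<U$ everywhere. Equations (22) and (23) then force $f_\pm=0$.

The vertical component obeys $z''=\mathcal E_zz$ with $|\mathcal E_z|<4\Omega_L^2<U$, so it also vanishes by Eq. (23). This proves Eq. (17). ∎

The bound is approached as $L\to4$ and $d\to0$. Elsewhere there is a gap. If $L-4$ is bounded away from zero, the gap follows from Eq. (17). If instead $d$ is bounded away from zero, the slack in Eq. (19) lets Steps 2–4 be repeated on a slightly longer segment with a slightly smaller frequency. At large $X$, only the neighborhood of the circular orbit contributes to Eq. (3).

### C. Integration over Impact Parameters

Let the pericenter be $4r_g+\delta$. For small $\delta$, Eq. (2) gives

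$$
L^2\simeq16r_g^2+\delta^2,\qquad r\simeq4r_g(1+\epsilon),\qquad \epsilon(\tau)=\frac{\delta}{4r_g}\cosh\lambda\tau .
$$

To first order in $\epsilon$, the quantities $\dot\Psi$, $\mathcal E_x$ and $\mathcal E_y$ change by $-\Omega\epsilon$, $21\Omega^2\epsilon$ and $-3\Omega^2\epsilon$. The planar Lagrangian is

$$
\mathcal L=\frac\mu2\big[(\dot x-\dot\Psi y)^2+(\dot y+\dot\Psi x)^2-\mathcal E_xx^2-\mathcal E_yy^2\big],
$$

and it changes by

$$
\mathcal L_1=-\mu\epsilon\Big[\Omega(x\dot y-y\dot x)+\tfrac{23}2\Omega^2x^2-\tfrac12\Omega^2y^2\Big].
$$

The action is stationary on the tunneling path. Hence $I(\beta-\beta_*)=-\int\mathcal L_1\,ds$, evaluated on the unperturbed path (13) centered at $T$. There $\mathcal L_1=-\mu A^2\epsilon N(\theta)$, with

$$
N=-1+\tfrac{17}2c_\chi^2-18c_\chi\cos\theta+\tfrac{21}2\cos^2\theta+\tfrac94c_\chi^2\theta^2 .
$$

Since $N$ is even, only the even part $\epsilon(T)\cos\theta$ of $\epsilon(T+is)$ contributes. Using $3\chi c_\chi=2s_\chi$, we find

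$$
\int_{-\chi}^{\chi}N\cos\theta\,d\theta=s_\chi(2+c_\chi^2).
$$

With $\mu A^2=2I/D$, this gives

$$
\beta(T)\simeq\beta_*+\gamma\,\delta\cosh\lambda T,\qquad \gamma=\frac{2\sqrt2\,s_\chi(2+c_\chi^2)}{D}=5.230. \tag{24}
$$

The relevant values of $\epsilon$ are $O(1/X)$. We may therefore drop $\epsilon^2$ in the exponent and $\epsilon$ in the prefactor. Since $L\,dL\simeq\delta\,d\delta$, Eq. (3) becomes

$$
\sigma\simeq\frac{2\pi w_*}{v^2}\int_{-\infty}^\infty dT\int_0^\infty\delta\,e^{-I\gamma\delta\cosh\lambda T}\,d\delta=\frac{4\pi w_*}{\lambda\gamma^2I^2v^2}. \tag{25}
$$

For hydrogen, the factor $X^2$ in $w_*$ cancels the factor $I^{-2}$. What remains is a pure Boltzmann form,

$$
\frac{\sigma}{\sigma_{\rm cap}}\simeq\frac{4e^{2j}}{\lambda\sqrt{\Delta_1}}\Big(\frac{\beta_*}{\gamma r_g}\Big)^2e^{-X}=1.86\,e^{-X},\qquad X=\frac{M}{1.785\times10^{21}\,{\rm g}}. \tag{26}
$$

This is Eq. (1). Three kinds of corrections have been neglected.

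1. Higher semiclassical orders are of relative size $1/X$, up to logarithms. We have not computed them.
2. The tunneling path extends to $|\mathbf x|\simeq3.4\,\alpha r_g$. Octupole and gravitomagnetic terms omitted from Eq. (4) therefore shift the exponent by $O(\alpha X)$. These terms are odd under $\mathbf x\to-\mathbf x$, so they cancel at first order between the paths $\pm A$. Within the asteroid-mass range, $\alpha X\le0.41$.
3. Recoil changes the specific energy of the proton by about $10^{-6}$, and a finite $v$ changes it by less. The orbits that contribute span the much larger range $\delta^2/r_g^2\sim(\gamma\kappa)^{-2}\gtrsim10^{-3}$.

### D. Energies of the Fragments

At 30 km/s a hydrogen atom has only 4.7 eV of kinetic energy, which is less than $I$. Ionization is still possible, because one fragment stays bound to the PBH.

The conserved energy carried by a Jacobi field is linear in that field and invariant under time translation. It therefore vanishes for the modes $e^{\pm\lambda\tau}$ in Eq. (13). The remaining part of Eq. (13) is a neighboring circular orbit, displaced by the proper distance $-Ac_\chi/\Omega$. In the coordinate $r$ this displacement is $-Ac_\chi/(\sqrt2\,\Omega)$.

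A circular orbit has specific energy $(1-2r_g/r)/\sqrt{1-3r_g/r}$, whose derivative at $r=4r_g$ is $-\Omega$. The electron and proton thus receive the opposite energy shifts

$$
\Delta E_e=-\Delta E_p=\frac{\mu Ac_\chi}{\sqrt2}=\pm\frac{c_\chi}{\sqrt{2D}}\,\alpha\mu=\pm1.47\ {\rm keV}. \tag{27}
$$

The two signs are equally likely at leading order, and the relative spread about this value is $O(X^{-1/2})$.

The shift exceeds the incident kinetic energy even at 246 km/s, where that energy is 0.32 keV. Typically one fragment escapes with about a hundred times the binding energy, and the other is left bound or is swallowed. This is an atomic analogue of the Hills mechanism for binary stars [12].

## IV. COMPARISON WITH HAWKING EMISSION

In gas of density $n_{\rm H}$, a PBH ionizes atoms gravitationally at the rate

$$
\Gamma_{\rm GI}=n_{\rm H}\sigma v\simeq93.4\,\frac{n_{\rm H}r_g^2}{v}\,e^{-10.945\,\kappa}. \tag{28}
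$$

Hawking photons can ionize ground-state hydrogen only if their energy exceeds $I$. For $\kappa\gtrsim1$, the absorption cross section of the PBH at these energies is close to its geometric value $27\pi r_g^2$ [13]. Ionizing photons are then emitted at the rate

$$
\Gamma_H\simeq\frac{27r_g^2}{\pi}\int_I^\infty E^2e^{-E/T_H}dE=\frac{27\kappa I}{8\pi^2}\Big(1+\frac2Y+\frac2{Y^2}\Big)e^{-Y},\qquad Y=8\pi\kappa. \tag{29}
$$

We credit each of these photons with one ionization. The ratio of the two rates is

$$
\frac{\Gamma_{\rm GI}}{\Gamma_H}\simeq273\,\frac{n_{\rm H}}{vI^3}\,\frac{\kappa\,e^{14.19\,\kappa}}{1+2/Y+2/Y^2}. \tag{30}
$$

It grows exponentially with mass because $T_*>T_H$. Table I gives the mass $M_\times$ at which it reaches unity, for the three media considered in Ref. [3]. Table II gives the rates.

**Table I.** Mass above which gravitational ionization exceeds Hawking photoionization.

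| Medium | $n_{\rm H}$ [m$^{-3}$] | $v$ [km/s] | $M_\times$ [g] | $X$ at $M_\times$ |
|---|---|---|---|---|
| Recombination | $2.3\times10^8$ | 30 | $2.7\times10^{22}$ | 15 |
| Interstellar | $2\times10^5$ | 246 | $3.9\times10^{22}$ | 22 |
| Interplanetary | $10^5$ | 246 | $4.0\times10^{22}$ | 23 |

**Table II.** Leading-order rates per PBH, in s$^{-1}$. The first row is at the edge of the semiclassical regime. The gravitational rate of Ref. [3] is zero in the other three rows.

| $M$ [g] | $X$ | $\Gamma_{\rm GI}$, recombination | $\Gamma_{\rm GI}$, interstellar | $\Gamma_H$ |
|---|---|---|---|---|
| $2\times10^{22}$ | 11.2 | $1.9\times10^{2}$ | $2.1\times10^{-2}$ | $5.3\times10^{4}$ |
| $3\times10^{22}$ | 16.8 | $1.6$ | $1.7\times10^{-4}$ | $0.20$ |
| $5\times10^{22}$ | 28.0 | $6.1\times10^{-5}$ | $6.5\times10^{-9}$ | $2.2\times10^{-12}$ |
| $10^{23}$ | 56.0 | $1.7\times10^{-16}$ | $1.8\times10^{-20}$ | $5.1\times10^{-40}$ |

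In all three media the crossing lies inside the asteroid-mass range and above the former cutoff $M_{\rm max}$. At $3\times10^{22}$ g, the rate at recombination is more than a hundred times the largest rate found in Ref. [3] for any mass, $1.1\times10^{-2}\,{\rm s}^{-1}$.

The crossing is insensitive to the corrections we neglected. A factor of three in the prefactor of Eq. (26) would move $M_\times$ by about $0.15\times10^{22}$ g.

## V. LIGHTER PBHs

For $\kappa\ll1$, ionization occurs at $r\sim r_t\gg r_g$. The orbit there is a Newtonian parabola with pericenter $r_p=L^2/2r_g$. Provided $r_t$ is also large compared with the Bohr radius, Eq. (4) applies and depends only on $r_p/r_t$. Equation (3) becomes

$$
\sigma\simeq2\pi C_N\,\frac{r_gr_t}{v^2}\propto\frac{M^{4/3}}{v^2},\qquad C_N=\int_0^\infty P\,d(r_p/r_t). \tag{31}
$$

The two conditions on $r_t$ hold for masses around $10^{19}$–$10^{20}$ g.

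The tunneling exponent can again be found in closed form. Parameterize the orbit by

$$
r=r_p(1+\xi^2),\qquad \tau=(2r_p^3/r_g)^{1/2}(\xi+\xi^3/3).
$$

By Lambert's theorem [14], the flight time between two points at specific energy $\varepsilon$ is

$$
\int_{\ell_-}^{\ell_+}\frac{d\ell}{\sqrt{2\varepsilon+2r_g/\ell}},
$$

where $2\ell_\pm$ is the sum of the two radii plus or minus the chord. For the points $\xi=\xi_1\pm i\xi_2$, we have $\ell_\pm=r_p\big(\sqrt{1+\xi_1^2}\pm i\xi_2\big)^2$.

These points are conjugate when the flight time is stationary in $\varepsilon$ at $\varepsilon=0$. The condition is $\ell_+^{5/2}=\ell_-^{5/2}$, whose first solution is $\xi_2=\sqrt{1+\xi_1^2}\,\tan(\pi/5)$. The out-of-plane Jacobi field is proportional to $\xi_2(1+\xi_1^2+\xi_2^2)$ and supplies no further zero.

The imaginary time between the two points scales as $(1+\xi_1^2)^{3/2}$, so it is least at pericenter. For $r_p\gg r_t$ we obtain

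$$
-\ln P\simeq2\sqrt2\,\tan\frac\pi5\,\Big(1-\frac13\tan^2\frac\pi5\Big)\Big(\frac{r_p}{r_t}\Big)^{3/2}=1.693\,\Big(\frac{r_p}{r_t}\Big)^{3/2}. \tag{32}
$$

Thus $C_N$ is a finite positive constant. We expect it to be of order unity, but we have not computed it, because the dominant orbits are not semiclassical.

The ratio of Eq. (31) to the cross section of Ref. [3] is $0.37\,C_N\kappa^{2/3}/v^2$. At $10^{20}$ g this is $1.6\times10^4\,C_N$ in the interstellar medium and $1.1\times10^6\,C_N$ at recombination.

## VI. DISCUSSION

Gravitational ionization has no maximum PBH mass. At the upper end of the asteroid-mass range it proceeds by tunneling near $r=4GM$, with the cross section in Eq. (1). The activation temperature $T_*=2.30\,T_H$ comes from geodesic deviation outside the horizon and does not describe a thermal bath. Because it exceeds $T_H$, a PBH heavier than about $(3\text{–}4)\times10^{22}$ g ionizes more hydrogen with its tides than with its Hawking photons. This reverses the ordering found in Ref. [3] for a single PBH at those masses.

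The absolute rates remain small, and we claim neither a detectable signal nor a new abundance constraint. For a broad mass distribution, Hawking emission from the light tail can still dominate, as Ref. [3] found for critical-collapse spectra. We have also omitted collisions within the focused gas, whose rate scales as $n_{\rm H}^2$, and any charge the PBH acquires by absorbing fragments. Either could add to the ionization.

The exponent $\beta_*$ does not involve the constituent masses or the binding force, so it applies to other nonrelativistic two-body systems. For the deuteron it gives $X=M/(1.1\times10^{16}\,{\rm g})$. There $v_0\simeq0.1$, which leaves little room for $1\ll X\ll1/v_0$, so a reliable prefactor would require higher multipoles.

For hydrogen, what remains is the value of $C_N$ and the function $\sigma/\sigma_{\rm cap}$ between the two regimes treated here. Both are determined by the one-parameter problem in Eqs. (3)–(6), which could be solved numerically.
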